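\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}

\let\s\mathsf
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}

\title{Gaussian fluctuations of passage times and a characterization of hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We first prove a conjecture of I.~Benjamini and R.~Tessera: in first passage percolation on a graph of bounded degree, the variance of the passage time grows linearly along every Morse quasigeodesic. We also prove a central limit theorem for these passage times. The only moment assumption is that the weights have finite variance.

Our second result is a converse. For weights bounded away from $0$ and $\infty$, a graph of bounded degree is hyperbolic if and only if its passage times have linear variance and the Gromov products of the random metric have Gaussian fluctuations. The proof uses the short bypasses of balls that V.~Gerasimov and L.~Potyagailo extract from wide geodesic bigons.
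\end{abstract}

\maketitle

\section{Introduction}
\subsection{History and statement of the results}
First passage percolation was introduced by J.~Hammersley and D.~Welsh \cite{HW65}. The edges of a graph $\Gamma$ receive independent random weights with a common law $\nu$, and the \textit{passage time} $T(x,z)$ is the least weight of a path from $x$ to $z$. A basic problem is to describe its fluctuations. On $\mathbb Z^d$, H.~Kesten \cite{Ke93} showed that the variance is at most linear in the graph distance $d(x,z)$. For $d\geqslant2$ it is in fact sublinear, by the theorem of I.~Benjamini, G.~Kalai and O.~Schramm \cite{BKS03} and its extension \cite{DHS15}.

I.~Benjamini and R.~Tessera \cite{BT17} considered graphs of bounded degree that have just one negatively curved direction, namely a Morse quasigeodesic. They proved that optimal paths between its two ends keep meeting a finite set, and deduced that the random metric has a bi-infinite geodesic. Our starting point is the following problem from \cite[Section 4]{BT17}.
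\vskip3pt
\textbf{Conjecture} (Benjamini--Tessera). \textsl{If the weights satisfy a suitable moment condition, then the variance of the passage time along a Morse quasigeodesic is of linear order.}
\vskip3pt
Linear variance and the central limit theorem are known for periodic one-dimensional graphs (D.~Ahlberg \cite{Ah15}). The closest earlier result is due to R.~Basu and M.~Mj \cite{BM22}. They proved the conjecture when the whole graph is hyperbolic, for non-atomic weights with light tails. The later papers \cite{JQ25}, \cite{BJQ25}, \cite{JQ26} study the geometry of the random metric in Morse and sublinearly Morse directions.

We prove the conjecture in general and identify the limit law. Call a pair $(\Gamma,\nu)$ \textit{admissible} if $\Gamma$ is an infinite connected simple graph with degrees bounded by some $\Delta$, and $\nu$ is a probability measure on $(0,\infty)$ of finite nonzero variance. Morse geodesics and their gauges $N$ are defined in Subsection 2.2.
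\vskip3pt
\textbf{Theorem 2} (Propositions 2--4, Sections 4 and 5). \textsl{Let $(\Gamma,\nu)$ be admissible, and let $x,z$ be vertices of an $N$-Morse geodesic with $d(x,z)=n$. Then
$$C^{-1}n\leqslant\Var T(x,z)\leqslant Cn\quad\text{for }n\geqslant C,$$
and
$$\frac{T(x,z)-\E T(x,z)}{\sqrt{\Var T(x,z)}}\longrightarrow\mathcal N(0,1)\quad\text{in law as }n\to\infty.$$
The constant $C$ and the rate of convergence depend only on $\Delta$, $\nu$ and $N$.}
\vskip3pt
No symmetry of $\Gamma$ is assumed, and the gauge may grow arbitrarily fast. The graph $\mathbb Z$ shows that the moment condition cannot be weakened.
\vskip3pt
\textbf{Corollary.} \textsl{Let $(\Gamma,\nu)$ be admissible and let $(q_n)_{n\in\mathbb Z}$ be a Morse quasigeodesic. Then $\Var T(q_0,q_n)$ is of order $n$, and $T(q_0,q_n)$ satisfies the central limit theorem.}
\vskip3pt
For example, every Cayley graph of a finitely generated acylindrically hyperbolic group contains such a quasigeodesic, of the form $q_n=g^n$ \cite{Si16}.

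Our approach comes from the paper of V.~Gerasimov and L.~Potyagailo \cite{GP25} on random walks. A.~Ancona \cite{Anc88} had shown that, in a hyperbolic group, the Green metric is additive along word geodesics up to a bounded error. In \cite{GP25} a ``thick'' form of this property, which says that a random path very probably meets a given ball centered on the geodesic, is shown to characterize hyperbolicity among non-amenable groups. We establish both properties for passage times. Put
$$D(x,y,z):=T(x,y)+T(y,z)-T(x,z)\geqslant0.$$
This is twice the Gromov product at $y$ in the random metric.
\vskip3pt
\textbf{Theorem 1} (Proposition 1, Section 3). \textsl{Let $(\Gamma,\nu)$ be admissible. There is $A=A(\Delta,\nu,N)$ such that $\E D(x,y,z)\leqslant A$ whenever $x,y,z$ lie in this order on an $N$-Morse geodesic. Moreover, the probability that some optimal path from $x$ to $z$ misses the ball of radius $r$ about $y$ is at most $A/r$.}
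\vskip3pt
In a hyperbolic graph all geodesics have a common Morse gauge. It then follows from Theorems 1 and 2 that the two conditions below are satisfied.
\vskip3pt
$\s{LV}$ (linear variance): \textsl{there is $c_0>0$ such that $\Var T(x,z)\geqslant c_0\,d(x,z)$ whenever $d(x,z)$ is large enough.}
\vskip3pt
$\s{GF}$ (Gaussian fluctuations): \textsl{if the triples $(x_k,y_k,z_k)$ have diameters at most $n_k\to\infty$ and $D_k=D(x_k,y_k,z_k)$, then every subsequential limit in law of $(D_k-\E D_k)/\sqrt{n_k}$ is normal, possibly of variance zero.}
\vskip3pt
Since $D(x,y,x)=2T(x,y)$, condition $\s{GF}$ covers the passage times themselves. Our last theorem says that this behaviour occurs in no other graph.
\vskip3pt
\textbf{Theorem 3} (Section 7). \textsl{Let $(\Gamma,\nu)$ be admissible and let $\nu$ be supported in a compact subset of $(0,\infty)$. Then $\Gamma$ is hyperbolic if and only if $\s{LV}$ and $\s{GF}$ hold.}
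\vskip3pt
Compactness of the support is used only to deduce hyperbolicity. Neither condition suffices alone. By \cite{BKS03}, the lattice $\mathbb Z^2$ with weights uniform on $\{1,2\}$ satisfies $\s{GF}$, all the limits being zero. A ray with longer and longer cycles attached satisfies $\s{LV}$. There the limit for two antipodal points of a cycle is the minimum of two independent normal variables.

The proof of Theorem 3 ends with the paradox that drives \cite{GP25}. A non-hyperbolic graph contains two short routes with common ends that are far from each other, and the probabilistic hypothesis forces one object to follow both. In \cite{GP25} this object is a random path. Here it is the set of edges that have a definite influence on $T(x,z)$. The main work is to derive such a tracking property from conditions that concern only limit laws and contain no rate.

\subsection{Organization of the article}
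Section 2 fixes the notation and contains the two geometric lemmas that we need. Theorem 1 is proved in Section 3. In Section 4 we bound the fluctuations from above in an arbitrary graph. Theorem 2 and its Corollary are proved in Section 5. In Section 6 we show that linear variance produces many influential edges. Section 7 contains the proof of Theorem 3.

\section{Conventions and notation}
\subsection{General conventions}
Throughout, $(\Gamma,\nu)$ is an admissible pair. A \textit{path} is an edge path, and its \textit{length} $\ell(\alpha)$ is its number of edges. The words ``geodesic'' and ``distance'' always refer to the graph metric $d$. We write $B(y,r)$ for the set of vertices at distance at most $r$ from $y$. An edge \textit{lies in} a set of vertices if both its endpoints do.

We put $m:=\int t\,d\nu$, $m_2:=\int t^2\,d\nu$ and $a:=\min\operatorname{supp}\nu\geqslant0$. The letter $C$ denotes constants that may change from line to line. Each section has its own numbering of formulas. An unnumbered lemma is quoted by the number of its subsection.

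\subsection{Morse geodesics}
A path is a \textit{$\lambda$-quasigeodesic} if the length of each of its subpaths is at most $\lambda$ times the distance between the ends of that subpath. Let $N$ be a function from $[1,\infty)$ to the positive integers, called a \textit{gauge}. A finite or infinite geodesic $\gamma=(\gamma_i)$ is \textit{$N$-Morse} if, for every $\lambda$, all $\lambda$-quasigeodesics with ends on $\gamma$ lie in the $N(\lambda)$-neighbourhood of $\gamma$.

The next lemma is a form of the divergence property of Morse geodesics \cite[Proposition 3.24]{DMS10}. We prove it because we need uniform constants.
\vskip3pt
\textsc{Lemma.} \textsl{Let $\gamma$ be $N$-Morse, let $\lambda\geqslant1$ and $N_0:=N(2\lambda)$, and let $U$ be the $N_0$-neighbourhood of $\gamma$. Let $\alpha$ be a path from $u$ to $v$ with no interior vertex in $U$. If $d(u,\gamma_s)\leqslant N_0$, $d(v,\gamma_t)\leqslant N_0$ and $t-s>4N_0$, then $\ell(\alpha)>\lambda(t-s)$.}
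\begin{proof}
We have $\ell(\alpha)\geqslant t-s-2N_0>2$, so every edge of $\alpha$ has an endpoint outside $U$. Give the edges of $\alpha$ the new length $1/(2\lambda)$, and leave all other edges of length $1$. A shortest path $\beta$ from $\gamma_s$ to $\gamma_t$ for the new lengths is a $2\lambda$-quasigeodesic. Hence it lies in $U$ and uses no edge of $\alpha$, so its new length is at least $t-s$. On the other hand, its new length is at most $2N_0+\ell(\alpha)/(2\lambda)$. As $2N_0<(t-s)/2$, the claim follows.
\end{proof}

\subsection{Geodesic bigons and bypasses}
Regard $\Gamma$ as a geodesic space with edges of length one. A \textit{bigon} is a pair of geodesics with the same ends, which need not be vertices. P.~Papasoglu \cite{Pap95} proved that $\Gamma$ is hyperbolic if the Hausdorff distance between the two sides of a bigon is uniformly bounded. The following consequence is a restatement of \cite[Theorem 1]{GP25}, and we recall the construction given there.
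\vskip3pt
\textsc{Lemma.} \textsl{Suppose that $\Gamma$ is not hyperbolic. Then for arbitrarily large $n$ there are vertices $x,z$ with $d(x,z)=n$, and two paths from $x$ to $z$ of length at most $6n$, with the following property. For every $t\geqslant0$, a vertex within distance $t$ of both paths is within distance $3t+1$ of $x$ or of $z$.}
\begin{proof}
Take a bigon whose sides are at a large Hausdorff distance $r$. Let $y$ be a point of one side at distance $r$ from the other side. Let $I$ be the segment of the first side with midpoint $y$ and length $2r$.

From each end of $I$ continue along the first side for a further distance $r$, or until the side ends. Then go to a nearest point of the second side. The two points reached are at most $6r$ apart, and we join them along the second side. This gives a curve $\sigma$ of length at most $10r$ between the ends of $I$. All its points are at distance at least $r$ from $y$.

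Prolong $I$ and $\sigma$ to vertices $x,z$ nearest to their ends, so that $n\geqslant2r-1$. The prolonged curves contain paths from $x$ to $z$ of length at most $10r+1\leqslant6n$, whose vertices other than $x,z$ lie on $I$ and on $\sigma$ respectively. A point of $I$ within $2t$ of $\sigma$ is at distance at least $r-2t$ from $y$, and so it is within $2t$ of an end of $I$. This gives the last assertion.
\end{proof}

\subsection{Passage times}
The weight of an edge $e$ is $\omega_e$, and the weight of a path is the sum of the weights of its edges. A path from $x$ to $z$ is \textit{optimal} if its weight is $T(x,z)$. We put $\tau(x,z):=\E T(x,z)$.
\vskip3pt
\textsc{Lemma.} \textsl{There is $c=c(\Delta,\nu)>0$ with the following property. For every vertex $y$ there is a random integer $R_y\geqslant0$ with $\Pr(R_y>k)\leqslant2^{-k}$ for all integers $k\geqslant0$, such that every self-avoiding path of length $k>R_y$ starting in $B(y,k)$ has weight at least $ck$.}
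\begin{proof}
At most $(\Delta+1)^{2k}$ paths of length $k$ start in $B(y,k)$. Choose $s>0$ with $\E e^{-s\omega_e}\leqslant\frac14(\Delta+1)^{-2}$ and put $c:=(\ln2)/s$. By Markov's inequality, the probability that one of the self-avoiding ones has weight less than $ck$ is at most $2^{-k}$. Let $R_y$ be the largest $k$ for which this happens, or $0$ if there is none.
\end{proof}
We keep this meaning of $c$ and $R_y$ in what follows. In particular, almost surely optimal paths exist, and an optimal path $\pi$ from $x$ to $z$ satisfies
\begin{equation}\tag{1}\ell(\pi)\leqslant\max\{R_x,\,T(x,z)/c\}.\end{equation}

\subsection{Dependence on one edge}
Fix $x,z$ and an edge $e$. Let $T_e^0$ be the passage time from $x$ to $z$ when $e$ is given weight $0$. Let $T_e^\infty\in[0,\infty]$ be the passage time when $e$ is deleted. Put $\theta_e:=T_e^\infty-T_e^0$. The pair $(T_e^0,\theta_e)$ is determined by the weights of the other edges, and
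\begin{equation}\tag{2}T(x,z)=T_e^0+\min\{\omega_e,\theta_e\}.\end{equation}
If $\omega_e<\theta_e$, then $e$ belongs to every optimal path. We write
$$F(\theta):=\nu\big((0,\theta)\big),\qquad P_e:=\Pr(\omega_e<\theta_e)=\E F(\theta_e).$$

\section{Ancona properties of passage times}
The argument of this section is a uniform and integrable version of the bypass argument of \cite{BT17}. We use the theorem of Hsu and Robbins \cite{HR47}: if $S_k$ are the partial sums of independent variables with law $\nu$, then $\sum_k\Pr(S_k>2mk)<\infty$.

\begin{prop}{\rm(Theorem 1)}
There is $A=A(\Delta,\nu,N)$ such that, for all $x,y,z$ lying in this order on an $N$-Morse geodesic $\gamma$,
\begin{equation}\tag{1}\tau(x,y)+\tau(y,z)\leqslant\tau(x,z)+A,\end{equation}
and $\Pr\big(\text{some optimal path from $x$ to $z$ misses }B(y,r)\big)\leqslant A/r$ for all $r>0$.
\end{prop}
\begin{proof}
We may assume that $y\ne z$. Index $\gamma$ so that $y=\gamma_0$ and $z$ has positive index. Put $\lambda:=\max\{2,10m/c\}$ and $N_0:=N(2\lambda)$, and let $U$ be the $N_0$-neighbourhood of $\gamma$.

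Let $R$ be the least integer greater than $4N_0$ and $R_y$ such that, for all integers $\rho\geqslant R$,
\begin{itemize}
\item[(i)] the part of $\gamma$ with indices in $[-\rho,\rho]$ has weight at most $8m\rho$;
\item[(ii)] every edge lying in $U\cap B(y,2\rho)$ has weight at most $m\rho/N_0$.
\end{itemize}

We first check that $\E R$ is bounded in terms of $\Delta,\nu,N$. Let $S_k$ be the weight of the first $k$ edges of $\gamma$ on one side of $y$, continued by independent weights if $\gamma$ ends. If $S_\rho>4m\rho$, then $S_k>2mk$ for all $k\in[\rho,2\rho]$. So every such $\rho$ is at most $\#\{k:S_k>2mk\}$, and this number has finite mean. This deals with (i).

If (ii) fails at $\rho$ because of an edge $e$, then $\rho<N_0\omega_e/m$ and $e$ lies in $B(y,2N_0\omega_e/m)$. So every such $\rho$ is at most
$$\sum_{e\text{ in }U}\frac{N_0\omega_e}m\,\mathbf 1\{e\text{ lies in }B(y,2N_0\omega_e/m)\}.$$
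Since $\gamma$ is a geodesic, at most $C(t+1)$ edges lie in $U\cap B(y,t)$. Hence this sum has mean at most $C(m_2+m)$. Finally, $\E R_y\leqslant2$.

Now let $\pi$ be any optimal path from $x$ to $z$. To each $v\in U$ assign an index $\iota(v)$ with $d(v,\gamma_{\iota(v)})\leqslant N_0$, taking $\iota(\gamma_i)=i$. As $\iota(x)\leqslant0<\iota(z)$, there are two consecutive visits $u,v$ of $\pi$ to $U$ with
$$s:=\iota(u)\leqslant0<t:=\iota(v).$$
Let $\alpha$ be the subpath of $\pi$ from $u$ to $v$, and put $\rho:=t-s$.

Suppose that $\rho\geqslant R$. Geodesics from $u$ to $\gamma_s$ and from $v$ to $\gamma_t$ lie in $U\cap B(y,2\rho)$, so each has weight at most $m\rho$ by (ii). Since $\alpha$ is optimal, (i) shows that its weight is at most $10m\rho$. If $\ell(\alpha)\geqslant2\rho$, then Lemma 2.4 applies to $\alpha$ and gives $\ell(\alpha)\leqslant10m\rho/c$. In either case $\ell(\alpha)\leqslant\lambda\rho$, which contradicts Lemma 2.2.

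Therefore $\rho<R$. It follows that $d(y,v)\leqslant2R$, and that $T(y,v)\leqslant9mR$ by (i) and (ii) at the scale $R$. As $v$ lies on $\pi$,
$$D(x,y,z)\leqslant2T(y,v)\leqslant18mR.$$
Taking expectations gives (1). Markov's inequality for $R$ gives the second assertion.
\end{proof}

\section{Size of the fluctuations}
The variance bound below is Kesten's \cite{Ke93}. We refine his martingale argument to obtain uniform integrability, which both Theorem 2 and Theorem 3 require.

\begin{prop}
For $n=d(x,z)\geqslant1$ one has $\Var T(x,z)\leqslant Cn$ with $C=C(\Delta,\nu)$. Moreover, for fixed $\Delta$ and $\nu$, the family of all variables $(T(x,z)-\tau(x,z))^2/n$ is uniformly integrable.
\end{prop}
\begin{proof}
Enumerate the edges, and let $\mathcal F_i$ be generated by the first $i$ weights. By formula (2) of Section 2, the martingale differences of $T=T(x,z)$ are
$$X_i=\E\big[g(\omega_i,\theta_i)\mid\mathcal F_i\big],\qquad g(t,\theta):=\min\{t,\theta\}-\int\min\{s,\theta\}\,d\nu(s).$$
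Directly from the definition,
\begin{equation}\tag{1}-m\mathbf 1_{t<\theta}\leqslant g(t,\theta)\leqslant tF(\theta),\qquad\text{and}\quad g(t,\theta)\geqslant0\ \text{ for }t\geqslant m.\end{equation}
Put $q_i:=\Pr(\omega_i<\theta_i\mid\mathcal F_{i-1})$, and fix $M\geqslant m$. Jensen's inequality and (1) give
\begin{equation}\tag{2}\E[X_i^2\mid\mathcal F_{i-1}]\leqslant2m_2q_i,\qquad\E[X_i^2;\,\omega_i>M]\leqslant\E q_i\int_{t>M}t^2\,d\nu.\end{equation}

Let $J$ be the number of edges with $\omega_i<\theta_i$. They all lie on one optimal path, and $\|T\|_2\leqslant n\sqrt{m_2}$. So $\|J\|_2\leqslant Cn$ by formula (1) of Section 2. The sums $V_j:=q_1+\dots+q_j$ are $\mathcal F_{j-1}$-measurable, whence
$$\E V_k^2\leqslant2\,\E\sum_{j\leqslant k}q_jV_j=2\,\E\sum_{j\leqslant k}\mathbf 1_{\omega_j<\theta_j}V_j\leqslant2\,\E[JV_k].$$
Thus
\begin{equation}\tag{3}\Big\|\sum_iq_i\Big\|_2\leqslant2\|J\|_2\leqslant Cn.\end{equation}
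Together with (2), this proves the variance bound.

Put $X_i':=X_i\mathbf 1_{\omega_i\leqslant M}-\E[X_i\mathbf 1_{\omega_i\leqslant M}\mid\mathcal F_{i-1}]$ and $X_i'':=X_i-X_i'$. Both are martingale differences. By (2) and (3),
$$\E\Big(\sum X_i''\Big)^2\leqslant Cn\int_{t>M}t^2\,d\nu.$$
By (1) we have $|X_i'|\leqslant2M$. The Burkholder--Rosenthal inequality \cite{Bu73}, with (2) and (3), gives
$$\E\Big(\sum X_i'\Big)^4\leqslant C\,\E\Big(\sum\E[X_i'^2\mid\mathcal F_{i-1}]\Big)^2+C\sum\E X_i'^4\leqslant C(1+M^2)n^2.$$
So $(T-\E T)/\sqrt n$ is the sum of a variable bounded in $L^4$ for each $M$ and a variable that is uniformly small in $L^2$ for large $M$. Hence its square is uniformly integrable.
\end{proof}

\section{Proof of Theorem 2}
In this section $\gamma$ is an $N$-Morse geodesic, $x=\gamma_0$, $z=\gamma_n$ and $T=T(x,z)$. We abbreviate $\tau(\gamma_i,\gamma_j)$ to $\tau(i,j)$. All constants and error terms depend only on $\Delta,\nu,N$.

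\subsection{The lower bound for the variance}
We first show that a segment of $\gamma$ can be much faster than the mean passage time between its ends.
\vskip3pt
\textsc{Lemma.} \textsl{For every $H>0$ there is $L$ such that $\tau(i,i+L)\geqslant aL+H$ for all $i$.}
\begin{proof}
If $a=0$, then Lemma 2.4 gives $\tau(i,i+L)\geqslant cL/2$ for $L\geqslant2$.

Let $a>0$ and put $N_0:=N(1+2H/a)$. Choose $\varepsilon>0$ with $\nu((a+\varepsilon,\infty))>0$. Take $\lfloor L/(6N_0+5)\rfloor$ disjoint balls of radius $3N_0+2$ centered at points $\gamma_j$ with $i\leqslant j<i+L$. Call a ball \textit{heavy} if all the edges lying in it have weight greater than $a+\varepsilon$. The balls are heavy independently, with probabilities bounded below. So, for large $L$, with probability at least $1/2$ there are at least $2H/\varepsilon$ heavy balls.

We claim that on this event $T(\gamma_i,\gamma_{i+L})\geqslant aL+2H$. Otherwise an optimal path $\pi$ has length less than $L+2H/a$. The length of each subpath then exceeds the distance between its ends by less than $2H/a$. As $\pi$ is self-avoiding, it is a $(1+2H/a)$-quasigeodesic, and so it lies in the $N_0$-neighbourhood of $\gamma$. Assign indices to its vertices as in Section 3. The indices of consecutive vertices differ by at most $2N_0+1$, so $\pi$ has an edge in each of the balls. Its weight is therefore at least $aL+2H$, a contradiction.

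Since $T(\gamma_i,\gamma_{i+L})\geqslant aL$ always, the lemma follows.
\end{proof}

\begin{prop}
One has $\Var T\geqslant C^{-1}n$ for $n\geqslant C$.
\end{prop}
\begin{proof}
As in \cite{NP95}, we add up the contributions of disjoint groups of edges. Take $L$ from the Lemma with $H:=2A+2$. For $0\leqslant i\leqslant n-L$, let $G_i$ be the event that all edges of $\gamma$ between $\gamma_i$ and $\gamma_{i+L}$ have weight at most $a+1/L$. Its probability $q$ is positive and does not depend on $i$.

Conditioning on $G_i$ stochastically decreases the weights, and hence all passage times. Using this and then Proposition 1 twice, we get
\begin{align*}
\E[T\mid G_i]&\leqslant\tau(0,i)+aL+1+\tau(i+L,n)\\
&\leqslant\tau(0,n)+2A-\tau(i,i+L)+aL+1\leqslant\E T-1.
\end{align*}
Thus $|\Cov(T,\mathbf 1_{G_i})|\geqslant q$. The indicators of $G_0,G_L,G_{2L},\dots$ are independent and have variance at most $q$. Bessel's inequality gives $\Var T\geqslant q\lfloor n/L\rfloor$.
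\end{proof}

\subsection{The central limit theorem}
We cut $\gamma$ into long blocks. This scheme was used for thin cylinders in \cite{CD13}, and bounds on Gromov products play a similar role for random walks in \cite{MS20}.

We need Orey's theorem \cite{Or58}. Suppose that the rows of a triangular array of centered variables $Z_j$ are $M$-dependent, with $M$ fixed. Suppose that $\sum_j\E Z_j^2$ is bounded, that $\Var\sum_jZ_j\to s^2$, and that $\sum_j\E[Z_j^2;|Z_j|>\varepsilon]\to0$ for every $\varepsilon>0$. Then $\sum_jZ_j\to\mathcal N(0,s^2)$ in law. (For $s=0$ this is Chebyshev's inequality.)

\begin{prop}
Along any sequence of graphs and geodesics with the same $\Delta,\nu,N$ and with $n\to\infty$, the variables $(T-\E T)/\sqrt{\Var T}$ converge in law to $\mathcal N(0,1)$.
\end{prop}
\begin{proof}
Put $L:=\lfloor n^{2/3}\rfloor$. Cut the segment from $\gamma_0$ to $\gamma_n$ into $k=\lfloor n/L\rfloor$ blocks with lengths in $[L,2L]$. Let $S_j$ be the weight of the $j$-th block and $T_j$ the passage time between its ends. By Proposition 1,
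\begin{equation}\tag{1}\E\Big|\sum_jT_j-T\Big|=\sum_j\E T_j-\E T\leqslant kA.\end{equation}

Put $\Lambda:=\lceil4m/c\rceil+2$. Let $Y_j$ be the least weight of a path of length at most $\Lambda L$ between the ends of the $j$-th block. Then $T_j\leqslant Y_j\leqslant S_j$. The variable $Y_j$ depends only on the edges in the ball of radius $\Lambda L$ about the initial vertex $y_j$ of the block. As $\gamma$ is a geodesic, the sequence $(Y_j)$ is $2\Lambda$-dependent.

By formula (1) of Section 2, $Y_j=T_j$ unless $S_j>4mL$ or $R_{y_j}>\Lambda L$. By Chebyshev's inequality this exceptional event has probability $O(1/L)$. If $S_j>4mL$, then $S_j\leqslant2(S_j-\E S_j)$. Therefore
\begin{equation}\tag{2}\E(Y_j-T_j)^2\leqslant4\,\E\big[(S_j-\E S_j)^2;\,S_j>4mL\big]+(4mL)^22^{-\Lambda L}=o(L).\end{equation}
Here we used that $(S_j-\E S_j)^2/L$ is uniformly integrable, which is Proposition 2 for the graph $\mathbb Z$. The Cauchy--Schwarz inequality now gives $\E|Y_j-T_j|=o(1)$. With (1), we obtain
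\begin{equation}\tag{3}\E\Big|\sum_jY_j-T\Big|=O(k)=o(\sqrt n).\end{equation}

Put $Z_j:=(Y_j-\E Y_j)/\sqrt n$. By (2) and Proposition 2, the variables $(Y_j-\E Y_j)^2/L$ are uniformly integrable. Since $kL\leqslant n$ and $n/L\to\infty$, the sum $\sum\E Z_j^2$ is bounded and $\sum\E[Z_j^2;|Z_j|>\varepsilon]\to0$. By finite dependence, $\Var\sum Z_j$ is bounded as well.

So every subsequence has a further subsequence along which $\Var\sum Z_j$ tends to some $s^2$. Along it, Orey's theorem and (3) give $(T-\E T)/\sqrt n\to\mathcal N(0,s^2)$. By uniform integrability $\Var T/n\to s^2$, and $s>0$ by Proposition 3. The claim follows.
\end{proof}

Propositions 2, 3 and 4 together give Theorem 2.
\vskip3pt
\textit{Proof of the Corollary.} A bi-infinite Morse quasigeodesic lies at bounded Hausdorff distance from a Morse geodesic line (see \cite[Section 1]{BT17}). Moving $x$ and $z$ by a bounded distance changes $T(x,z)$ by a variable bounded in $L^2$. Since $d(q_0,q_n)$ is of order $n$, Theorem 2 applies.\hfill$\square$

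\section{A preliminary result on influence functions}
In this section $\nu$ is supported in a compact subset of $(0,\infty)$. After rescaling we may assume that its support lies in $[a,1]$, with $a>0$. Then
\begin{equation}\tag{1}a\,d(x,z)\leqslant T(x,z)\leqslant d(x,z).\end{equation}

\subsection{Influence functions}
\textbf{Definition.} The \textit{influence function} of a pair $(x,z)$ is the function on edges given by
$$u_{xz}(e):=\Cov\big(T(x,z),\omega_e\big).$$
We write $\|\cdot\|$ for the $\ell^2$-norm of a function on edges. The weights are independent and have variance at most $1$. So, by Bessel's inequality, every square integrable variable $Y$ satisfies
\begin{equation}\tag{2}\sum_e\Cov(Y,\omega_e)^2\leqslant\Var Y.\end{equation}
\vskip3pt
\textsc{Lemma.} \textsl{The influence functions have the following properties.}
\begin{itemize}
\item[(a)] \textsl{$0\leqslant u_{xz}(e)\leqslant P_e$, and $\sum_eP_e\leqslant d(x,z)/a$.}
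\item[(b)] \textsl{$u_{xz}$ is supported on the edges lying in $B(z,d(x,z)/a)$.}
\item[(c)] \textsl{The sum of $u_{xz}$ over the edges lying in any ball of radius $r$ is at most $2r/a$.}
\item[(d)] \textsl{$\|u_{xz}-u_{xz'}\|\leqslant d(z,z')$.}
\end{itemize}
\begin{proof}
By formula (2) of Section 2, $u_{xz}(e)=\E\kappa(\theta_e)$, where
$$\kappa(\theta):=\tfrac12\iint\big(\min\{s,\theta\}-\min\{t,\theta\}\big)(s-t)\,d\nu(s)\,d\nu(t).$$
The integrand lies in $[0,1]$ and vanishes unless $\min\{s,t\}<\theta$. So $0\leqslant\kappa\leqslant F$, which gives the first part of (a).

By (1), an optimal path has length at most $d(x,z)/a$. Likewise its part between the first and the last visit to a ball of radius $r$ has length at most $2r/a$. It contains every edge with $\omega_e<\theta_e$. This gives the rest of (a), and also (b) and (c).

Property (d) follows from (2), because $|T(x,z)-T(x,z')|\leqslant d(z,z')$.
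\end{proof}
We also note that $\kappa$ is non-decreasing, and that $\kappa(\theta)>0$ for $\theta>a$ since $\nu$ is not a point mass.

\subsection{Linear variance gives influential edges}
Let $f$ be a square integrable function of independent fair bits, and let $\partial_if$ be the change in $f$ when the $i$-th bit is flipped. Talagrand's inequality \cite[Theorem 1.5]{Ta94} states that, for an absolute constant $K_0$,
\begin{equation}\tag{3}\Var f\leqslant K_0\sum_i\frac{\|\partial_if\|_2^2}{1+\ln\big(\|\partial_if\|_2/\|\partial_if\|_1\big)}.\end{equation}
Each term increases with each of the two norms. So (3) passes from finitely to countably many bits by taking conditional expectations. Its use for passage times goes back to \cite{BKS03}, and the encoding of the weights by bits follows \cite{DHS15}.

\begin{prop}
For every $c_0>0$ there is $p=p(c_0,\Delta,\nu)\in(0,1)$ with the following property. If $d(x,z)=n\geqslant1$ and $\Var T(x,z)\geqslant c_0n$, then at least $pn$ edges satisfy $u_{xz}(e)\geqslant p$.
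\end{prop}
\begin{proof}
Write $\omega_e=Q(\xi_e)$, where $Q$ is the quantile function of $\nu$ and the $\xi_e$ are independent and uniform on $(0,1)$. Let $\partial_{e,j}$ correspond to the $j$-th binary digit of $\xi_e$. Put $T=T(x,z)$ and $W_e:=\sum_{j\geqslant1}\|\partial_{e,j}T\|_2^2$.

Fix the weights of all edges except $e$. Then $T$ is a non-decreasing function $\varphi$ of $\xi_e$. It is constant for $\xi_e>F(\theta_e)$, and its oscillation is at most
$$h_e:=\min\{1,\theta_e\}-\min\{a,\theta_e\}\leqslant1.$$
So the conditional mean of $|\partial_{e,j}T|$ is at most
$$2\int_0^{1-2^{-j}}\big(\varphi(t+2^{-j})-\varphi(t)\big)\,dt\leqslant2h_e\min\{2^{-j},F(\theta_e)\}.$$
We have $|\partial_{e,j}T|\leqslant1$. Also, for $q\in[0,1]$, the sum $\sum_j\min\{2^{-j},q\}$ is at most $1$ and at most $\int_0^q\log_2(1/t)\,dt$. Hence
\begin{equation}\tag{4}W_e\leqslant2\,\E h_e\qquad\text{and}\qquad W_e\leqslant2\,\E\big[\log_2(1/\xi_e);\ \xi_e<F(\theta_e)\big].\end{equation}

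If $\xi_e<F(\theta_e)$, then $\omega_e<\theta_e$, so $e$ lies on every optimal path. Let $\alpha$ range over the self-avoiding paths from $x$ of length at most $n/a$. Using Jensen's inequality and $\E\xi_e^{-1/2}=2$, we get
\begin{equation}\tag{5}\sum_eW_e\leqslant4\,\E\log_2\max_\alpha\prod_{e\in\alpha}\xi_e^{-1/2}\leqslant4\log_2\sum_\alpha2^{\ell(\alpha)}\leqslant Cn.\end{equation}

Next, $\Pr(\partial_{e,j}T\ne0)\leqslant2P_e$, so $\|\partial_{e,j}T\|_1\leqslant\sqrt{2P_e}\,\|\partial_{e,j}T\|_2$. Thus (3) gives
$$c_0n\leqslant K_0\sum_{e:\,P_e>0}\frac{W_e}{1+\frac12\ln^+\frac1{2P_e}}.$$
By (5), we can choose $p_0>0$ so that the edges with $P_e<p_0$ contribute at most $c_0n/3$ to the right side. By Lemma 6.1(a) there are at most $n/(ap_0)$ other edges. By (4), we can choose $\varepsilon>0$ so that those among them with $\E h_e\leqslant2\varepsilon$ also contribute at most $c_0n/3$.

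Each remaining edge contributes at most $2K_0$, so at least $c_0n/(6K_0)$ edges remain. For each of them $\Pr(h_e>\varepsilon)\geqslant\varepsilon$. As $h_e>\varepsilon$ implies $\theta_e>a+\varepsilon$, we conclude that $u_{xz}(e)\geqslant\varepsilon\kappa(a+\varepsilon)>0$.
\end{proof}

\section{Proof of Theorem 3}
\subsection{The conditions hold in hyperbolic graphs}
Let $\Gamma$ be hyperbolic, with $(\Gamma,\nu)$ admissible. By the Morse lemma, all geodesics are $N$-Morse for a single gauge $N$. So $\s{LV}$ follows from Theorem 2.

For any $x,y,z$ there is a vertex $v$ at uniformly bounded distance from each side of a geodesic triangle with these vertices. By Proposition 1, the non-negative variables $D(x,v,y)$, $D(y,v,z)$ and $D(x,v,z)$ have bounded means. Since
$$D(x,y,z)=2T(v,y)-D(x,v,y)-D(y,v,z)+D(x,v,z),$$
we get $\E|D(x,y,z)-2T(v,y)|\leqslant C$.

Given triples as in $\s{GF}$, use Proposition 2 to pass to a subsequence along which $\Var T(v_k,y_k)/n_k\to s^2$. If $s=0$, then $(D_k-\E D_k)/\sqrt{n_k}\to0$ in probability. If $s>0$, then $d(v_k,y_k)\to\infty$, and by Theorem 2 the limit is $\mathcal N(0,4s^2)$. So $\s{GF}$ holds.

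\subsection{Main proposition}
It remains to prove the following.
\begin{prop}
Let $(\Gamma,\nu)$ be admissible, with $\nu$ supported in a compact subset of $(0,\infty)$. If $\s{LV}$ and $\s{GF}$ hold, then $\Gamma$ is hyperbolic.
\end{prop}

The proof has four steps. A normal variable that is bounded below is constant, so $\s{GF}$ makes influence functions almost additive at influential vertices (7.3). Consequently, if moving $z$ changes $u_{xz}$ only moderately, then the change is concentrated near $z$ (7.4). An induction on scales shows that this applies even to moves proportional to $d(x,z)$ (7.5). Hence $u_{xz}$ is concentrated near \textit{every} short path from $x$ to $z$, which is incompatible with Lemma 2.3 (7.6).

We rescale the weights as in Section 6. By $\s{LV}$ and Proposition 5 there is $p\in(0,1)$ such that
\begin{equation}\tag{1}\#\{e:u_{xz}(e)\geqslant p\}\geqslant p\,d(x,z)\quad\text{whenever $d(x,z)$ is large enough.}\end{equation}
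By Lemma 6.1(c),
\begin{equation}\tag{2}\text{at most $2r/(ap)$ of these edges lie in any given ball of radius $r$.}\end{equation}

Below, $o(\sqrt n)$ stands for a function on edges of norm at most $\varepsilon(n)\sqrt n$, where $\varepsilon(n)\to0$. The function $\varepsilon$ may depend on $\Gamma$, $\nu$ and the parameters declared to be fixed, but never on the vertices involved. The same uniformity applies to numerical errors $o(n)$.

\subsection{Splitting at an influential vertex}
Call a vertex \textit{influential for} $(x,z)$ if it is an endpoint of an edge $e$ with $u_{xz}(e)\geqslant p/2$.
\vskip3pt
\textsc{Lemma 1.} \textsl{If $d(x,z)\leqslant n$ and $y$ is influential for $(x,z)$, then}
$$\E D(x,y,z)\leqslant C\sqrt n\qquad\text{\textsl{and}}\qquad u_{xz}=u_{xy}+u_{yz}+o(\sqrt n).$$
\begin{proof}
Put $D=D(x,y,z)$. By Lemma 6.1(a), the vertex $y$ lies on an optimal path from $x$ to $z$ with probability at least $p/2$. So $\Pr(D=0)\geqslant p/2$, and the triple has diameter at most $n/a$. Proposition 2 now gives
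$$\tfrac p2(\E D)^2\leqslant\Var D\leqslant Cn.$$

Consider any sequence of such triples with $n\to\infty$. The variables $(D-\E D)/\sqrt n$ are centered, and their squares are uniformly integrable by Proposition 2. They are bounded below by a constant, because $D\geqslant0$. By $\s{GF}$ each subsequential limit is normal. Being centered and bounded below, it is zero.

Hence $\Var D=o(n)$. Now apply formula (2) of Section 6 to $Y=D$.
\end{proof}

\subsection{Moving an endpoint}
Put $\beta:=ap^2/5$.
\vskip3pt
\textsc{Lemma 2.} \textsl{Fix $\delta>0$. If $n$ is large and $\delta n\leqslant s\leqslant d(x,z)\leqslant n$, then there is a vertex $y$ with $s\leqslant d(y,z)\leqslant2s/\beta$ such that $u_{xz}\geqslant u_{yz}+o(\sqrt n)$ on every edge.}
\begin{proof}
Start with $y_0:=x$. Suppose that $y_i$ has been chosen and that $l:=d(y_i,z)\geqslant s$. If $l\leqslant2s/\beta$, stop and put $y:=y_i$.

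Otherwise consider the edges with $u_{y_iz}\geqslant p$. By (1) there are at least $pl$ of them. By (2), at most $4pl/5$ of them lie in $B(y_i,\beta l)$ or in $B(z,\beta l)$. Let $y_{i+1}$ be an endpoint of one of the others. It is influential for $(y_i,z)$, and its distances from $y_i$ and from $z$ are at least $\beta l-1\geqslant\beta l/2$. In particular $d(y_{i+1},z)\geqslant s$. By Lemma 1 and formula (1) of Section 6,
$$\tau(y_{i+1},z)\leqslant\tau(y_i,z)-\tfrac12a\beta l+C\sqrt l\leqslant\big(1-\tfrac14a\beta\big)\tau(y_i,z).$$

Since $\tau(y_0,z)\leqslant n$ and $\tau(y_i,z)\geqslant a\delta n$, the number of steps is bounded independently of $n$. Also $d(y_i,z)\leqslant n/a$ for all $i$. Applying Lemma 1 at each step, we obtain
$$u_{xz}=\sum_iu_{y_iy_{i+1}}+u_{yz}+o(\sqrt n).$$
All the terms of the sum are non-negative.
\end{proof}

\textsc{Lemma 3.} \textsl{There is $K\geqslant1$, depending only on $a$ and $p$, with the following property. Fix $\delta>0$. Suppose that $n$ is large and
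$$d(x,z)\leqslant n,\qquad r\geqslant\delta n,\qquad d(z,z')\leqslant r,\qquad\|u_{xz}-u_{xz'}\|^2\leqslant r.$$
Then there is $v\in B(z,Kr)$ such that $u_{vz}$ and $u_{vz'}$ are supported in $B(z,Kr)$ and}
$$u_{xz}-u_{xz'}=u_{vz}-u_{vz'}+o(\sqrt n).$$
\begin{proof}
Put $s:=17r/p^3$. If $d(x,z)\leqslant s$, take $v:=x$.

Otherwise $r\leqslant n$, so $d(x,z')\leqslant2n$. Take $y$ from Lemma 2. By (1), at least $17r/p^2$ edges satisfy $u_{yz}\geqslant p$. By Lemma 2, all but $o(n)$ of them satisfy $u_{xz}\geqslant3p/4$. At most $16r/p^2$ edges satisfy $|u_{xz}-u_{xz'}|>p/4$. As $r\geqslant\delta n$, some edge in the support of $u_{yz}$ therefore has both $u_{xz}\geqslant p/2$ and $u_{xz'}\geqslant p/2$.

Let $v$ be an endpoint of this edge. It is influential for both $(x,z)$ and $(x,z')$. Apply Lemma 1 to these two pairs and subtract. The term $u_{xv}$ cancels, which gives the required formula.

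In both cases $d(v,z)\leqslant2s/(a\beta)$; in the second case this follows from Lemma 6.1(b). The same property shows that $u_{vz}$ and $u_{vz'}$ are supported in the ball about $z$ of radius $r+(d(v,z)+r)/a$. This determines $K$.
\end{proof}

\subsection{The parameter $\eta$ and the function $\psi$}
Put
\begin{equation}\tag{3}\eta:=\frac{ap^2}{100K^2}.\end{equation}
For a positive integer $w$ define
$$\psi(w):=\sup\big\{\|u_{xz}-u_{xz'}\|^2-\eta\,d(x,z)\ :\ x,z,z'\text{ vertices},\ d(z,z')\leqslant w\big\}.$$
The function $\psi$ is non-decreasing, and $0\leqslant\psi(w)\leqslant w^2$ by Lemma 6.1(d). We improve this to a linear bound.
\vskip3pt
\textsc{Lemma 4.} \textsl{There is $C_1\geqslant1$ such that $\psi(w)\leqslant C_1w$ for all $w$.}
\begin{proof}
Put $K':=21K/a$ and fix an integer $k\geqslant2K'$. We claim that
\begin{equation}\tag{4}\psi(kw)\leqslant K'\big(\psi(w)+kw\big)\quad\text{for all large }w.\end{equation}

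Let $d(z,z')\leqslant kw$. Choose vertices $z=z_0,z_1,\dots,z_k=z'$ with $d(z_i,z_{i+1})\leqslant w$. Given $x$, put
$$f_i:=u_{xz_i}-u_{xz_{i+1}},\qquad n:=d(x,z)+kw,\qquad\rho:=\psi(w)+w.$$
Then $d(x,z_i)\leqslant n$ for all $i$, and $n$ is large when $w$ is large.

By the definition of $\psi$ we have $\|f_i\|^2\leqslant r_1:=\rho+\eta n$. Lemma 3 with $\delta=\eta$ gives a vertex $v\in B(z_i,Kr_1)$ such that $f_i=u_{vz_i}-u_{vz_{i+1}}+o(\sqrt n)$. We use the definition of $\psi$ again, now with $v$ in place of $x$. Since $\eta K\leqslant1$, for large $n$ this gives
$$\|f_i\|^2\leqslant2\big(\psi(w)+\eta Kr_1\big)+o(n)\leqslant r_2:=4\rho+3K\eta^2n.$$

Apply Lemma 3 once more, with $r=r_2$ and $\delta=3K\eta^2$. Up to $o(\sqrt n)$, each $f_i$ is supported in $B(z_i,Kr_2)$. As $k$ is fixed, their sum $u_{xz}-u_{xz'}$ is supported in $B(z,Kr_2+kw)$ up to $o(\sqrt n)$.

On this ball we use the inequality $(u_{xz}-u_{xz'})^2\leqslant u_{xz}+u_{xz'}$ and Lemma 6.1(c). We obtain
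$$\|u_{xz}-u_{xz'}\|^2\leqslant\frac4a(Kr_2+kw)+o(n)\leqslant\frac{20K}a\big(\psi(w)+kw\big)+\frac{12K^2}a\eta^2n+o(n).$$
By (3), for large $n$ the last two terms add up to at most $\eta n\leqslant\eta\,d(x,z)+kw$. This proves (4).

Dividing (4) by $kw$ gives
$$\frac{\psi(kw)}{kw}\leqslant\frac12\cdot\frac{\psi(w)}w+K'.$$
So $\psi(w)/w$ is bounded along a sequence $w=k^jw_0$. Since $\psi$ is monotone, it is bounded for all $w$.
\end{proof}

\subsection{A paradoxical pair of paths}
Suppose that $\Gamma$ is not hyperbolic. Take $x,z$ and two paths as in Lemma 2.3, with $n=d(x,z)$ large. Put
$$w:=\lfloor\eta n/C_1\rfloor,\qquad t:=7K\eta n.$$

Let $\alpha$ be either of the two paths. Choose vertices $x=z_0,z_1,\dots,z_j=z$ on $\alpha$ with $d(z_i,z_{i+1})\leqslant w$. As $\ell(\alpha)\leqslant6n$, we can do this with $j$ bounded independently of $n$. By Lemma 4,
$$\|u_{xz_i}-u_{xz_{i+1}}\|^2\leqslant C_1w+6\eta n\leqslant7\eta n.$$
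Apply Lemma 3 with $6n$ in place of $n$ and with $r=7\eta n$. It shows that each of these differences is supported in $B(z_i,t)$ up to $o(\sqrt n)$. They add up to $-u_{xz}$, because $u_{xx}=0$. Hence all but $o(n)$ of the edges with $u_{xz}\geqslant p$ lie in the $t$-neighbourhood of $\alpha$.

This holds for both paths. By Lemma 2.3, all but $o(n)$ of these edges therefore lie in $B(x,3t+2)$ or in $B(z,3t+2)$. Counting them by (1), (2) and (3), we get
$$pn\leqslant\frac{4(3t+2)}{ap}+o(n)=\frac{84K\eta}{ap}\,n+o(n)\leqslant0.84\,pn+o(n).$$
This is false for large $n$. So $\Gamma$ is hyperbolic, which completes the proofs of Proposition 6 and Theorem 3.\hfill$\square$

\end{document}
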